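\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\J}{\mathsf{J}}

\title{Density and generic types of ghost orbit bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complex periodic orbits (``ghost orbits'') enter the uniform approximations
to Gutzwiller's trace formula. Bartsch, Main and Wunner found numerically a
bifurcation of such orbits and suggested that the phenomenon is generic. We
prove this for analytic one-parameter families of area-preserving maps,
without truncating a normal form. In every family whose bifurcations are
isolated events, ghost orbit bifurcations accumulate at every point of every
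stable real orbit with varying stability angle. This includes the
area-preserving H\'enon families of all degrees. In generic families the
particular scenario of Bartsch, Main and Wunner, a period-$m$-tupling followed
by a collision of its ghost satellite, is dense along every stable orbit. We
also derive the selection rules for generic families: only self-conjugate
ghosts bifurcate, their period is even, and they have no period-doublings.
\end{abstract}

\section{Introduction}

Gutzwiller's trace formula \cite{Gut} gives the $n$th repetition of a periodic
orbit with monodromy matrix $M$ an amplitude proportional to
$|\Tr M^n-2|^{-1/2}$, which is infinite where the orbit bifurcates. Meyer
\cite{Mey} determined the bifurcations of real orbits that occur in generic
one-parameter families, and uniform approximations are known for all of them
\cite{OH,Sie}. Their input includes \emph{ghost orbits} \cite{KHD,LM}, the
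periodic orbits of the complexified dynamics.

Bartsch, Main and Wunner \cite{BMW,BMW2} discovered that ghosts can bifurcate
among themselves. In the diamagnetic Kepler problem they followed the stable
ghost satellite of a period-quadrupling until it met a second ghost. Both
orbits equal their complex conjugates before the collision, and they form a
conjugate pair after it. From this example and a study of its normal form, the
authors expected ghost bifurcations near all higher period-$m$-tuplings and,
more generally, as a generic feature of mixed dynamics.

To our knowledge these expectations have not been proved. The evidence consists
of particular short orbits \cite{BMW,EG} and of truncated normal forms near
points of codimension two \cite{BMW2,Sch}. A truncated normal form has
symmetries that the full dynamics lacks, and it does not say how often a given
family comes close to such a point. There is even a reason for doubt. The trace
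of a ghost is in general complex, so that $\Tr M^n=2$ imposes two real
conditions on a single parameter.

We show that ghost bifurcations are nevertheless dense along stable orbits,
and we determine which ghosts can take part in them. The main tool is a real
function whose stationary points are exactly the self-conjugate ghosts of the
full map.

\section{The bifurcation scenarios}\label{scen}

Let $f_\mu$ be a family of area-preserving maps that depends analytically on a
real parameter $\mu$. We assume that $f_\mu$ is holomorphic and injective on a
conjugation-invariant open set $\Omega\subset\mathbb C^2$, with
\[
 \det Df_\mu=1,\qquad f_\mu(\bar x)=\overline{f_\mu(x)} .
\]
Poincar\'e maps of analytic Hamiltonians with two degrees of freedom are of
this kind, with the energy as parameter. We often omit the index $\mu$, and
``period'' means least period.

A periodic orbit is a \emph{ghost} if it is not real, and a ghost is
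\emph{symmetric} if it coincides with its complex conjugate. An orbit is
\emph{stable} if $-2<\Tr M<2$, \emph{marginal} if $\Tr M=2$, and
\emph{resonant} if the eigenvalues of $M$ are roots of unity. The points of
resonant orbits make up the sets
\[
 \Sigma_N=\{(\mu,x):\ f_\mu^N(x)=x,\ \Tr Df_\mu^N(x)=2\},\qquad N\ge1 .
\]
At an isolated point of $\Sigma_N$ a bifurcation takes place. Indeed, $x$ is
then an isolated solution of $f^N_\mu(x)=x$, because a curve of solutions
would lie in $\Sigma_N$. Its multiplicity is at least two, and it splits into
that many simple solutions when $\mu$ is changed. We say that the family has
\emph{isolated bifurcations} if every $\Sigma_N$ is discrete. This excludes,
for example, the resonant tori of an integrable map.

Our first result requires neither genericity nor a twist condition.

\begin{theorem}\label{dense}
Let a real orbit be stable on an open parameter interval, with non-constant
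$\Tr M$. Take any $\mu$ in this interval and any complex neighbourhood $U$ of
the orbit. Then at real parameter values arbitrarily close to $\mu$ there is a
resonant symmetric ghost in $U$. If the family has isolated bifurcations, ghost
orbit bifurcations are therefore dense in the interval.
\end{theorem}

The bifurcation of \cite{BMW} is of a particular type. We speak of a
\emph{ghost collision} at $\mu_*$ if a marginal symmetric ghost splits, for
$\mu\neq\mu_*$, into exactly two non-marginal orbits of the same period, which
are both symmetric on one side of $\mu_*$ and are conjugates of each other on
the other side.

To locate such collisions, consider a stable real orbit. After replacing $f$ by
an iterate we may regard it as a fixed point at the origin with eigenvalues
$e^{\pm i\theta}$. Let $\J$ be the rotation by $\pi/2$, $R(t)=e^{t\J}$ and
$I=(x_1^2+x_2^2)/2$. If $e^{in\theta}\ne1$ for $1\le n\le2\ell+2$, there are
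real-analytic canonical coordinates, analytic in $\mu$, in which \cite{SM}
\begin{equation}\label{BNF}
 f(x)=R(\theta+\tau_1I+\dots+\tau_\ell I^\ell)\,x+O(|x|^{2\ell+2}).
\end{equation}
Suppose that (\ref{BNF}) holds with $\ell=2$ and that $d\theta/d\mu\neq0$, so
that $\theta$ can serve as the parameter. We call $\theta_0$ a \emph{twistless
point} \cite{DMS} if
\begin{equation}\label{twl}
 \tau_1(\theta_0)=0,\qquad
 \alpha=\frac{d\tau_1}{d\theta}(\theta_0)\neq0,\qquad
 \beta=\tau_2(\theta_0)\neq0 .
\end{equation}
A twistless point persists under $C^r$-small perturbations of the family if $r$
is large enough.

\begin{theorem}\label{twist}
Let $\theta_0$ be a twistless point. For all sufficiently large even $m$ one
can choose $p$ coprime to $m$ such that $\theta_m=2\pi p/m\to\theta_0$,
$\delta=\alpha(\theta_m-\theta_0)/(2\beta)>0$, and the following holds in a
neighbourhood of the orbit of size $O(\sqrt\delta)$. Write
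\[
 \theta=\theta_m+\beta\delta^2s .
\]
\begin{itemize}
\item[(a)] There is a largest $s\le2$ at which a symmetric ghost of $m$-fold
period exists. This value $s_m$ tends to $1$, and the ghost is marginal there.
\item[(b)] Suppose that marginal ghosts are isolated among the marginal ghosts
of the same period. Then the period-$m$-tupling at $s=0$ emits a stable
symmetric ghost satellite, whose continuation reaches a ghost orbit bifurcation
with $\Tr M=2$ at some $s\in(0,s_m]$.
\end{itemize}
\end{theorem}

For the last theorem we need a notion of genericity. Let $f$ be given on a
neighbourhood of the closure of a bounded set $\Lambda\times\Omega$, where
$\Lambda$ is an open interval. Fix a large radius $\rho$. Let $\mathcal B$ be a
small ball about $0$ in the Banach space of real power series $h(\mu,x_1,x_2)$
with norm $\sum|h_{abc}|\rho^{a+b+c}$. The equation
\begin{equation}\label{pert}
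 y'-y=\J\nabla h\bigl(\mu,(y+y')/2\bigr)
\end{equation}
defines an area-preserving map $\phi^h_\mu:y\mapsto y'$ close to the identity.
A property is \emph{generic} if the family $\phi^h_\mu\circ f_\mu$ has it for
all $h$ in a countable intersection of open dense subsets of $\mathcal B$.

\begin{theorem}\label{generic}
A generic family has the following properties.
\begin{itemize}
\item[(a)] Every resonant ghost is symmetric and has even period. No ghost has
the eigenvalue $-1$. Every marginal ghost undergoes a ghost collision.
\item[(b)] Take any stable real orbit at any parameter $\mu$. Arbitrarily close
to it, and at parameters arbitrarily close to $\mu$, there are real orbits with
twistless points. Hence there are, equally close, period-$m$-tuplings of real
orbits whose stable ghost satellite ends in a ghost collision.
\end{itemize}
\end{theorem}

Part (b) proves the genericity conjecture of \cite{BMW} for the scenario found
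there. Part (a) limits the expectation about all $m$. Every period-$m$-tupling
of a stable orbit is a limit of ghost bifurcations of longer orbits. Its own
satellites, however, never take part in one if their period is odd: the
limiting orbit would be resonant and of odd period, hence real.

\section{The general form of the equations for symmetric ghosts}\label{form}

We first collect the consequences of the conjugation symmetry.

\begin{lemma}\label{sym}
A symmetric ghost has even period $m=2k$, and its points satisfy
$f^k(x)=\bar x$. With $B=Df^k(x)$ one has $M=\bar BB$. The trace of $M$ is real
and at least $-2$, with equality only if $M=-1$.
\end{lemma}

\begin{proof}
We have $\bar x=f^k(x)$ for some $0<k<m$. Conjugation gives $x=f^{2k}(x)$, so
$m=2k$ and $M=Df^k(\bar x)Df^k(x)=\bar BB$. Its trace equals its own conjugate.

The rest is a classical fact about $\bar BB$ \cite{HJ}. We have $M=A^2$ for the
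antilinear map $Av=\overline{Bv}$. If $Mv=\lambda v$ with $\lambda<0$ and
$v\ne0$, then $Av$ is an eigenvector for the same eigenvalue. It is independent
of $v$, because $Av=cv$ would give $\lambda=|c|^2$. Hence $M$ is scalar, and
$\det M=1$ gives $M=-1$.
\end{proof}

Near a fixed point with $\theta\approx2\pi p/m$, where $m=2k$ and $p$ is odd,
the map $f^k$ is close to $-1$. For a real scale $c>0$ we put
\begin{equation}\label{P}
 x=icy,\qquad P(y)=-\frac{f^k(icy)}{ic}.
\end{equation}
Then $P$ is area-preserving, $DP=-B$, and $f^k(x)=\bar x$ becomes
$P(y)=\bar y$. In general $P$ does not preserve the real plane, so these are
four real equations. Poincar\'e's midpoint generating function (see
\cite{Ozo}) reduces them to two.

\begin{lemma}\label{var}
Suppose that $y\mapsto u=(y+P(y))/2$ maps a domain biholomorphically onto a
ball about $0$. Then there is a holomorphic function $S$ on this ball with
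\begin{equation}\label{S}
 P(y)-y=\J\nabla S(u).
\end{equation}
Let $\Psi$ be the restriction of $\Re S$ to real $u$. Then $P(y)=\bar y$ holds
if and only if $u$ is real and $\nabla\Psi(u)=0$. In this case $\Im x=cu$ and
\begin{equation}\label{trace}
 \Tr\bar BB=2-\frac{4\det\Psi''(u)}{|1+\frac14\det S''(u)|^{2}} .
\end{equation}
\end{lemma}

\begin{proof}
As a function of $u$, the vector $P(y)-y$ has derivative $2L$, where
$L=(DP-1)(DP+1)^{-1}$. This matrix is traceless because $\det DP=1$. The vector
field is therefore Hamiltonian, which gives (\ref{S}) and $L=\J S''/2$.

The equation $P(y)=\bar y$ says that $y+P(y)$ is real and $P(y)-y$ is
imaginary. By (\ref{S}) this means that $u$ is real and $\Re\nabla S(u)=0$.
Then $u=\Re y$.

Put $d=\det L=\frac14\det S''$. Since $L^2=-d$, we have
$DP=(1+L)(1-L)^{-1}=(1-d+2L)/(1+d)$, so that
\[
 \Tr\bar BB-2=\frac{4\Tr\bar LL-8\Re d}{|1+d|^2}.
\]
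Write $L=L_1+iL_2$ with real traceless $L_1,L_2$. Then
$\Tr\bar LL=-2(\det L_1+\det L_2)$ and $\Re d=\det L_1-\det L_2$. The numerator
is thus $-16\det L_1=-4\det\Psi''$.
\end{proof}

Symmetric ghosts thus correspond to the stationary points $u\neq0$ of $\Psi$.
Nondegenerate extrema have $\Tr M<2$, and degenerate stationary points are
marginal. This is an exact version of the rule in \cite{BMW} that symmetric
ghosts belong to negative values of $I$.

\section{Normal-form description of the ghost bifurcations}\label{NF}

Normal forms will be used to estimate $\Psi$, which is always the function of
the full map. We write $j(u)=(u_1^2+u_2^2)/2$ and normalize $S(0)=0$.

\begin{lemma}\label{sat}
Let $\theta(\mu_0)=2\pi p/m$ in lowest terms, with $m$ even and $m>2\ell+2$.
Suppose that at $\mu_0$ we have $\theta'\neq0$ and
$\tau_1=\dots=\tau_{\ell-1}=0\neq\tau_\ell$. Then an analytic arc of symmetric
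ghosts of period $m$ ends at $(\mu_0,0)$. It lies on the side where
$\theta-2\pi p/m$ and $(-1)^\ell\tau_\ell$ have opposite signs. Along it either
$\Tr M\equiv2$, or $\Tr M<2$ and $\Tr M\to2$.
\end{lemma}

\begin{proof}
Take $c=1$ in (\ref{P}). Since $DP(0)=R(k\theta-\pi p)$, Lemma~\ref{var}
applies near $(\mu_0,0)$. The origin is a stationary point of $\Psi$, with
\begin{equation}\label{hess}
 \Psi''(0)=2\tan\frac{k\theta-\pi p}{2}\cdot\mathbf 1 .
\end{equation}
At $\mu_0$, equation (\ref{BNF}) gives
$P(y)=R\bigl(k\tau_\ell(-j(y))^\ell\bigr)y+O(|y|^{2\ell+2})$, and hence
\[
 \Psi(u)=\frac{(-1)^\ell k\tau_\ell}{\ell+1}\,j^{\ell+1}+O(|u|^{2\ell+3}).
\]
The origin is thus a strict extremum, say a minimum. On the stated side of
$\mu_0$ it is a strict local maximum, by (\ref{hess}). The minimum of $\Psi$
over a small fixed disc is then attained at a point $u\neq0$, which tends to
$0$ as $\mu\to\mu_0$ and has $\det\Psi''\geq0$.

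Consider the pairs $(\mu,u)$ on this side with $\nabla\Psi=0$ and $u\ne0$.
Those with $\det\Psi''=0$ form a semianalytic set, and so do those with
$\det\Psi''>0$. One of these sets has $(\mu_0,0)$ in its closure. By the curve
selection lemma \cite{Loj} it contains an analytic arc ending there. The period
is $m$, because for $0<l<m$ the origin is the only nearby fixed point of $f^l$.
The claim about the trace follows from (\ref{trace}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Fix any open subinterval. Since $\theta$ is analytic and non-constant, the
parameters $\mu_0$ with $\theta'\neq0$ and $\theta=2\pi p/m$ in lowest terms,
$m$ even, are dense in it.

Suppose first that some Birkhoff coefficient is nonzero at a point of the
subinterval where it is defined. Then Lemma~\ref{sat} applies at a nearby
$\mu_0$. If $\Tr M\equiv2$ on the arc, all its ghosts are resonant. Otherwise
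$\Tr M$ takes the value $2\cos(2\pi/n)$ for every large $n$, at points that
approach $(\mu_0,0)$. In both cases we are done.

Suppose now that all Birkhoff coefficients vanish on the subinterval. Choose
any $\mu_0$ as above and use $\varepsilon=\theta-2\pi p/m$ as parameter. To any
finite order, $f$ is canonically conjugate to $R(2\pi p/m)$ composed with the
time-one map of a Hamiltonian
\begin{equation}\label{RNF}
 H=\varepsilon I+H_3+H_4+\cdots .
\end{equation}
Here $H_d$ is real, homogeneous of degree $d$, invariant under $R(2\pi/m)$ and
analytic at $\varepsilon=0$. This is the resonant normal form; see, e.g.,
\cite{GG}. For $\varepsilon\neq0$ and irrational $\theta/2\pi$, eliminating
the polar angle $\varphi$ from $H$ gives the Birkhoff normal form, which by
assumption is $\varepsilon I$.

Assume that $H_3,\dots,H_{d-1}$ vanish, and denote angular averages by
brackets. The term of degree $d$ of the Birkhoff form is $\langle H_d\rangle$,
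so this is zero. The term of degree $2d-2$ is then
\[
 \langle H_{2d-2}\rangle-\frac1{2\varepsilon}\,
 \partial_I\langle H_d^2\rangle=0 .
\]
It follows that $H_d=0$ at $\varepsilon=0$. The generator
$\varepsilon^{-1}\int H_d\,d\varphi$ that removes $H_d$ is therefore analytic
at $\varepsilon=0$, and we can pass from $d$ to $d+1$.

Thus $f_{\mu_0}^m$ agrees with the identity to all orders and, being analytic,
equals it. The real-analytic map
$m^{-1}\sum_{l=0}^{m-1}R(-2\pi pl/m)f_{\mu_0}^l$ conjugates $f_{\mu_0}$ to
$R(2\pi p/m)$. The points that it sends to $i\mathbb R^2\setminus\{0\}$ are
symmetric ghosts with $M=1$, and they accumulate at the origin.
\end{proof}

Near a twistless point, Schomerus \cite{Sch} showed that the truncated normal
form has two rings of satellites, which merge at $s\approx1$. We now control
the ghosts of the full map, uniformly in $m$.

\begin{proof}[Proof of Theorem~\ref{twist}]
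Let $m$ have $\nu$ distinct prime factors, so that $2^\nu=m^{o(1)}$. By
inclusion and exclusion, an interval of length $X$ contains at least
$2^{-\nu}X-2^\nu$ integers coprime to $m$. For large $m$ we can therefore
choose $p$ with $\delta>0$ and $|\theta_m-\theta_0|<m^{-2/3}$. Then
$m\delta^2\to0$.

Take $c=\sqrt\delta$ and $|s|\le2$. For $x=icy$ we have $I=-\delta j(y)$,
$\tau_1=2\beta\delta+O(\delta^2)$ and $\tau_2=\beta+O(\delta)$. On the complex
ball $|y|\le6$, the map (\ref{BNF}) becomes
\[
 y\mapsto R(\theta_m)\bigl[y+\beta\delta^2v(y)+O(\delta^{5/2}|y|)\bigr],
 \qquad v(y)=(s-2j+j^2)\J y .
\]
Real rotations preserve $|y|$ and commute with $v$. Write the $l$th iterate of
$y$ as $R(l\theta_m)y_l$. For $|y|\le5$ and $l\le m$, induction gives
\begin{equation}\label{iter}
 |y_l-y|\le Cl\delta^2|y|,\qquad
 y_l=y+l\beta\delta^2\bigl[v(y)+O(\delta^{1/2}+m\delta^2)\bigr].
\end{equation}
If $l$ is a proper divisor of $m$, then $|R(l\theta_m)y-y|\ge(4l/m)|y|$. By
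(\ref{iter}), no $y\neq0$ has such a period when $m$ is large.

Since $R(k\theta_m)=-1$, we have $P(y)=y_k$. This map tends to the identity, so
Lemma~\ref{var} applies on $|u|<4$. Put $\eta=k\beta\delta^2$. Equations
(\ref{S}) and (\ref{iter}) and Cauchy's estimates give
\begin{equation}\label{lim}
 \eta^{-1}\nabla\Psi(u)\longrightarrow(s-2j+j^2)\,u\qquad(m\to\infty)
\end{equation}
in $C^1$ on the real disc $|u|\le3$, uniformly in $s$. The neighbourhood in the
theorem consists of the points whose midpoint satisfies $|u|\le3$. For
$0\le s\le2$ there is no stationary point on the circle $|u|=3$.

Fix $0<\epsilon<1/2$ and let $m$ be large. For $0\le s\le1-\epsilon$, the radial
derivative of $\Psi/\eta$ is negative on $j=1$ and positive on $|u|=3$. There
is a minimum between these circles, and hence a symmetric ghost of period $m$.
At $s=0$ it is an additional ghost that has no part in the period-$m$-tupling.

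For $1+\epsilon\le s\le2$, the factor in (\ref{lim}) is at least $\epsilon$.
Since $\nabla\Psi(0)=0$ and the convergence is in $C^1$, the origin is the only
stationary point. For the same reason the other stationary points stay away
from the origin when $s\ge1/2$. Hence $s_m$ exists and lies within $\epsilon$
of $1$. A nondegenerate stationary point could be continued beyond $s_m$, so
the ghosts at $s_m$ are marginal by (\ref{trace}). This proves (a).

For (b), apply Lemma~\ref{sat} with $\ell=1$. Because $\tau_1$ has the sign of
$\beta$, the arc lies in $s>0$. By hypothesis it is not marginal, so its ghosts
are stable near $s=0$. The implicit function theorem continues it to larger $s$
as long as $\det\Psi''\neq0$. It cannot reach $|u|=3$. It cannot return to the
origin, which is nondegenerate for $0<s\le2$ by (\ref{hess}). Nor can it pass
$s_m$. It therefore accumulates at a degenerate stationary point $u\ne0$ with
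$0<s\le s_m$. This marginal ghost is isolated by hypothesis, so it is a
bifurcation point and the arc converges to it.
\end{proof}

\section{Evaluation for H\'enon maps}\label{Henon}

We now verify the hypotheses of Theorems~\ref{dense} and \ref{twist} for the
maps $(q_{n-1},q_n)\mapsto(q_n,q_{n+1})$ given by
\begin{equation}\label{H}
 q_{n+1}+q_{n-1}=\mu-V(q_n),
\end{equation}
where $V$ is any real polynomial of degree $d\ge2$.

Allow $\mu$ to be complex for a moment. On a periodic orbit, (\ref{H}) at the
largest $|q_n|$ gives $\max|q_n|\le C(1+|\mu|^{1/d})$. For large $|\mu|$ we
then have $|V(q_n)|\ge|\mu|/2$, and so $|V'(q_n)|>2$, for all $n$. An
eigenvalue of modulus one would give a nonzero solution of
$\xi_{n+1}+\xi_{n-1}=-V'(q_n)\xi_n$ with periodic $|\xi_n|$. This is impossible
at the largest $|\xi_n|$. For each $N$ and each $t\in[-2,2]$, the complex
algebraic set
\[
 \{(\mu,x)\in\mathbb C^3:\ f^N_\mu(x)=x,\ \Tr Df^N_\mu(x)=t\}
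\]
is thus bounded, and therefore finite.

Consequently (\ref{H}) has isolated bifurcations, and no stable orbit has
constant trace. By Theorem~\ref{dense}, \emph{ghost orbit bifurcations of
(\ref{H}) are dense in the set of parameters at which it has a stable real
orbit}. For $V=q^2$ this set contains the interval $-1<\mu<3$.

The quadratic map has a twistless point at $\mu=9/16$ \cite{DMS}. We check
(\ref{twl}) here, because the next section depends on it. Write the formal
invariant circles about the fixed point as $q_n=-C-z_n$, where
$z_n=\sum_{l\neq0}a_{|l|}e^{il\vartheta n}$. The mean and the oscillating part
of (\ref{H}) are
\[
 1+\mu=(1-C)^2+\langle z^2\rangle,\qquad
 z_{n+1}+z_{n-1}-2Cz_n=z_n^2-\langle z^2\rangle .
\]
Put $w=a_1^2$, $c=\cos\vartheta$, $e=c-C$ and $d_l=2\cos l\vartheta-2c$. To the
order required, the first three harmonics give
\[
 e=a_2+\frac{a_2a_3}{a_1},\qquad (d_2+2e)a_2=w+2a_1a_3,\qquad d_3a_3=2a_1a_2 .
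\]
Hence $e=w/d_2+(6/d_3-2/d_2)w^2/d_2^2+O(w^3)$ and
$\langle z^2\rangle=2w+2w^2/d_2^2+O(w^3)$. Using $d_2=-2(1-c)(2c+1)$, we obtain
\begin{equation}\label{lind}
 1+\mu=(1-c)^2+\frac{4c+1}{2c+1}\,w
 +\Bigl[3+2(1-c)\Bigl(\frac6{d_3}-\frac2{d_2}\Bigr)\Bigr]\frac{w^2}{d_2^2}
 +O(w^3).
\end{equation}
Here $\vartheta=\theta+\tau_1I+\tau_2I^2+\cdots$, and $w$ is a nonzero multiple
of $I$ to leading order. Thus $1+\mu=(1-\cos\theta)^2$, and $\tau_1$ has a
simple zero at $\cos\theta=-1/4$, that is, at $\mu=9/16$. There $d_2=-5/4$ and
$d_3=15/8$, so the coefficient of $w^2$ in (\ref{lind}) is $48/5$, and
$\tau_2\neq0$. Moreover $d\theta/d\mu\neq0$, and there is no resonance of order
at most six. Both parts of Theorem~\ref{twist} therefore hold for the quadratic
H\'enon map, for all large even $m$.

\section{Ghost orbit bifurcations in generic families}\label{gen}

In this section $f$ denotes the perturbed family. The $r$-jet of $\phi^h$ at
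$y$ is determined by the $(r+1)$-jet of $h$ at the midpoint $(y+y')/2$. As in
(\ref{S}), every area-preserving jet near the identity arises in this way. The
midpoint depends injectively on $y$ and respects conjugation. A real polynomial
can be given arbitrary jets at finitely many points, subject only to
conjugation symmetry. We therefore have the following freedom.

\begin{itemize}
\item[(F)] If $x,f(x),\dots,f^{k-1}(x)$ and their conjugates are $2k$ distinct
points, then the map that sends $h$ to the $r$-jet of $f^k$ at $x$ is a
submersion into the complex area-preserving jets. The same holds for real jets
at $k$ distinct real points.
\end{itemize}

Indeed, one varies the jet of $h$ at the last midpoint and keeps it fixed at
the others.

\subsection{Selection rules}

\begin{proof}[Proof of Theorem~\ref{generic}(a)]
An asymmetric ghost of period $k$ solves $f^k(x)=x$. A symmetric ghost of
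period $2k$ solves $g(x)=x$, where $g(x)=\overline{f^k(x)}$. Either equation
imposes four real conditions on the five real variables $(\mu,x)$, and (F)
applies in both cases. The parametric transversality theorem \cite{AR} gives
two conclusions for generic $h$. First, the equation has rank four in
$(\mu,x)$ at these solutions, which thus form curves. Second, along these
curves the pair $(Df^k,D^2f^k)$ avoids any prescribed countable family of
semialgebraic sets of real codimension at least two.

For an asymmetric ghost, each condition $\Tr Df^k=2\cos(2\pi p/n)$ has real
codimension two in $SL(2,\mathbb C)$. Generically, resonant ghosts are
therefore symmetric, and their period is even by Lemma~\ref{sym}.

For a symmetric ghost, $M=\pm1$ means $\bar B=\pm\operatorname{adj}B$. This
confines $B$ to a real subspace of dimension four, in which $\det B=1$ leaves
dimension three. The condition thus has codimension three and generically does
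not occur. By Lemma~\ref{sym}, this excludes the eigenvalue $-1$.

There remains the case $\Tr M=2$, $M\neq1$, at a point $(\mu_*,x)$. Write
$g(x+v)=x+Av+Q(v)+O(|v|^3)$, where $A$ is antilinear and $A^2=M$. On the
complex line $\ker(M-1)$ the map $A$ is an antilinear involution. Hence
$\ker(A-1)$ is a real line $\mathbb Re$. Let $\omega=dx_1\wedge dx_2$. From
$\omega(Av,Av')=\overline{\omega(v,v')}$ we obtain
\begin{equation}\label{om}
 \omega(e,Av)=\overline{\omega(e,v)} .
\end{equation}
The functional $\chi(v)=\Re\omega(e,v)$ therefore annihilates the range of
$A-1$. Lyapunov--Schmidt reduction turns the equation for the fixed points of
$g$ into
\begin{equation}\label{fold}
 \chi(\partial_\mu g)\,(\mu-\mu_*)+\chi(Q(e))\,t^2+\dots=0,
\end{equation}
where $t$ is a real coordinate along $e$.

The first coefficient is nonzero by the rank condition. Composing $f^k$ on the
right with the time-one map of a complex cubic form $K$ centred at $x$ leaves
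$A$ unchanged and adds $\pm3\Re K(e)$ to $\chi(Q(e))$. The conditions
$\Tr M=2$ and $\chi(Q(e))=0$ thus have codimension at least two together, and
generically the second coefficient is nonzero too. So there are two symmetric
ghosts on one side of $\mu_*$ and none on the other.

Finally, reduce the equation for the fixed points of $f^{2k}=g\circ g$ in the
same way, with the functional $\omega(e,\cdot)$, which annihilates the range of
$M-1$. The parameter derivative of $g\circ g$ is $(A+1)\partial_\mu g$, and its
quadratic term at $e$ is $(A+1)Q(e)$. By (\ref{om}) the reduced equation has,
up to a factor $2$, the same leading terms as (\ref{fold}), now with complex
$t$. For $\mu\neq\mu_*$ it has exactly two solutions, both simple, which $g$
permutes. On the side where $g$ does not fix them it exchanges them, so the two
orbits are conjugates of each other. This is a ghost collision.
\end{proof}

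\subsection{Density of ghost collisions}

We pass from a stable orbit to a homoclinic tangency, and from there to the
H\'enon map. The use of tangencies near an elliptic point of an analytic map
follows Gelfreich and Turaev \cite{GT}. We need a version for families, which
we prove first.

\begin{lemma}\label{tang}
Let $\theta(\mu_0)=2\pi p/m$ in lowest terms, with $m\ge5$. Suppose that
$\theta'$, $\tau_1$ and the coefficient $b$ of $I^{m/2}\cos m\varphi$ in
(\ref{RNF}) are nonzero at $\mu_0$. Then, at parameters arbitrarily close to
$\mu_0$ and arbitrarily close to the fixed point, a real hyperbolic orbit has a
non-transversal homoclinic orbit.
\end{lemma}

\begin{proof}
By Moser's twist theorem \cite{SM} there is, for all $\mu$ near $\mu_0$, an
invariant disc about the fixed point, as small as we please. All curves below
stay in it.

We choose the origin of $\varphi$ so that (\ref{RNF}) has no term
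$I^{m/2}\sin m\varphi$. On the side $\varepsilon\tau_1<0$, say $\mu>\mu_0$, the
angle-independent part of $H$ is stationary at $I_0\sim-\varepsilon/\tau_1$.
Put $I=I_0+I_0^{m/4}Y$ and $\kappa=mI_0^{m/4}$. Since $m>4$, the map $F=f^m$ is
\[
 (\varphi,Y)\mapsto(\varphi,Y)
 +\kappa\bigl[(\tau_1Y,\ mb\sin m\varphi)+o(1)\bigr]\qquad(\mu\to\mu_0),
\]
in $C^2$ for bounded $Y$. Its iterates of order $1/\kappa$ converge to the flow
of a pendulum. Hence $F$ has $m$ saddles, which form one orbit of $f$, and
compact pieces of their invariant manifolds converge to the separatrices of the
pendulum.

Let $\Gamma(T)$ be an upper separatrix solution between neighbouring saddles.
Let $\gamma_u(t)$ and $\gamma_s(t)$, $t\in\mathbb R$, be the corresponding
unstable and stable branches of $F$. We parametrize them injectively, smoothly
in $\mu$, and so that $F$ acts as $t\mapsto t+1$. We place $t=0$ at their first
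crossings of the vertical line through $\Gamma(0)$. Then
\begin{equation}\label{conv}
 \gamma_u(T/\kappa),\ \gamma_s(T/\kappa)\longrightarrow\Gamma(T)
 \qquad\text{uniformly for bounded }T .
\end{equation}

An \emph{intersection} is a pair $(t,t')$ with $\gamma_u(t)=\gamma_s(t')$. It
can be shifted by integers so that $0\le t'<1$. By (\ref{conv}), no
intersection has $1\le\kappa|t-t'|\le2$ when $\mu$ lies in a short interval
$(\mu_0,\mu_1]$. Call an intersection \emph{short} if $\kappa|t-t'|<1$ and
\emph{long} if $\kappa|t-t'|>2$.

A short intersection exists, by Poincar\'e's area argument. Otherwise
$\gamma_u$ would pass, say, above $\gamma_s$ near $\Gamma(0)$. Applying $f$, we
would find the same between every two neighbouring saddles. Joining the
branches by vertical segments would give a closed curve whose image under $F$
encloses a strictly larger area.

Suppose that all intersections are transversal for all $\mu\in(\mu_0,\mu_1]$.
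The saddles then form a cycle of transversal connections. By the inclination
lemma \cite{PT}, $\gamma_u$ accumulates on itself. It therefore crosses a
compact piece of $\gamma_s$ at arbitrarily large $t$. So at $\mu_1$ we have a
short intersection $(t_1,t_1')$ and a long one $(t_2,t_2')$.

By transversality, an intersection can be continued in $\mu$ as long as $t-t'$
stays bounded, and it remains short or long. The short one therefore continues
over the whole interval. If $t_2-t_1$ or $t_2'-t_1'$ were an integer,
injectivity would make the two numbers equal, and both intersections would be
short. Hence each of these numbers stays between two consecutive integers, and
$(t_2-t_2')-(t_1-t_1')$ is bounded. The long intersection thus continues over
the whole interval as well. But the last difference exceeds $1/\kappa$ in
modulus, and $\kappa\to0$ as $\mu\to\mu_0$. This is a contradiction.
\end{proof}

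We also use the \emph{rescaling lemma} \cite{MR,DGG}. Suppose that a smooth
family of orientation- and area-preserving maps has a quadratic homoclinic
tangency at $\mu_2$, which splits with nonzero speed, and fix $r$. Then there
is a sequence of return maps along the homoclinic orbit, defined for parameters
tending to $\mu_2$, which converge after rescaling to the family (\ref{H}) with
$V=q^2$. The rescaling consists of a change of parameter and a change of
coordinates with constant Jacobian. The convergence is in $C^r$, with respect
to coordinates and parameter, on any compact set.

By Section~\ref{Henon}, these return maps eventually have a twistless point. So
twistless points of real orbits accumulate at every such tangency.

\begin{proof}[Proof of Theorem~\ref{generic}(b)]
Let $W=\Lambda'\times U$, where $\Lambda'\subset\Lambda$ is an open interval
with rational ends and $U\subset\mathbb R^2$ is a finite union of open rational
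discs. Let $\mathcal S_W$ be the set of $h$ for which $U$ contains a stable
real orbit at some $\mu\in\Lambda'$. Let $\mathcal T_W\subset\mathcal S_W$ be
the set for which it contains one at a twistless point. Both sets are open. We
show that $\mathcal T_W$ is dense in $\mathcal S_W$.

Start with a stable orbit at $\mu_0$. By (F), arbitrarily small changes of $h$
achieve successively $\theta=2\pi p/m$ with $m\ge5$, then $\tau_1\neq0$, and
then $b\ne0$. A term proportional to $\mu-\mu_0$ makes $\theta'\neq0$.
Lemma~\ref{tang} now gives a non-transversal homoclinic orbit in $U$ at some
$\mu_2\in\Lambda'$.

Near one of its points, write the two branches as graphs over a coordinate
$\xi$, with difference $\sigma(\mu,\xi)$. At $(\mu_2,0)$ we have
$\sigma=\sigma_\xi=0$. The points of a homoclinic orbit are isolated in its
closure. Smooth variations of $h$ that act only near one of them therefore
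produce arbitrary first variations of
$(\sigma,\sigma_\xi,\sigma_{\xi\xi},\sigma_\mu)\in\mathbb R^4$. These first
variations are continuous in the $C^r$ norm on the real domain for large $r$,
and polynomials are dense in that norm. Hence polynomial variations also
produce all of $\mathbb R^4$; this device is due to Broer and Tangerman
\cite{BT}. An arbitrarily small change of $h$ in $\mathcal B$ thus gives
$\sigma=\sigma_\xi=0$ and $\sigma_{\xi\xi}\sigma_\mu\neq0$. By the rescaling
lemma, the new $h$ lies in $\mathcal T_W$.

The countably many sets
$\mathcal T_W\cup(\mathcal B\setminus\overline{\mathcal S_W})$ are therefore
open and dense. On their intersection, twistless points accumulate at every
stable real orbit. By part (a), every marginal ghost of a generic family is a
ghost collision, and in particular is isolated. Theorem~\ref{twist}(b) then
gives the required period-$m$-tuplings and collisions, which converge to the
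twistless point as $m\to\infty$.
\end{proof}

\section{Conclusion}

Ghost orbit bifurcations are dense along every stable orbit with varying
stability angle, in every analytic family with isolated bifurcations. In
generic families the same is true of the collision scenario of Bartsch, Main
and Wunner. The count of conditions in the Introduction is valid for asymmetric
ghosts, which generically never bifurcate. Symmetric ghosts escape it because
they are stationary points of a real function.

For semiclassical calculations this has two consequences. Near a twistless
point, the amplitude of a ghost satellite, which enters the uniform
approximation for a single period-$m$-tupling, diverges within a distance
\[
 |\beta|\delta^2s_m=(1+o(1))\,\frac{\tau_1(\theta_m)^2}{4|\tau_2(\theta_m)|}
\]
of $\theta_m$. In a generic family, on the other hand, ghosts of odd period and
all other asymmetric ghosts have finite amplitudes for every repetition and at
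every real parameter.

Theorems~\ref{dense} and \ref{twist} also hold for systems with discrete
symmetries. In particular, Theorem~\ref{dense} gives resonant ghosts at a dense
set of energies along the stable part of the balloon orbit studied in
\cite{BMW}, although we have not shown that they are isolated in that system.
The selection rules of Theorem~\ref{generic} concern families on which no
symmetry is imposed. For maps with $f(-x)=-f(x)$, for instance, the imaginary
plane is invariant and admits further ghost bifurcations.

\end{document}
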